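\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\act}{\mathfrak a}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ini}{\mathrm{ini}}
\newcommand{\M}{\mathcal M}

\title[Stefan problem for the open facilitated exclusion process]{Stefan problem and optimal convergence rate for the open facilitated exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}

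\begin{document}

\begin{abstract}
We consider the symmetric facilitated exclusion process (FEP) on $\{1,\dots,N-1\}$ between two reservoirs of speed $N^{-\theta}$. Da Cunha, Erignoux and Simon derived its hydrodynamic limit for supercritical profiles and a particular initial law on ergodic configurations. They conjectured that the limit solves a Stefan problem in general. We prove this for all $\theta\in\R$, all profiles with values in $[0,1]$ and all associated initial laws, with Dirichlet, Robin or Neumann boundary conditions according to $\theta$. The result is quantitative. From any configuration, the empirical measure stays within $N^{-1/2}$ of a solution of the Stefan problem in a weak norm, with Gaussian tails, and this order is optimal. We also treat unconstrained reservoirs, and we prove the hydrostatic limit with the same rate. The proof uses no reference measure. It rests on a pathwise maximum principle for the Legendre transform of the twice integrated density.
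\end{abstract}

\maketitle

\section{Introduction}

\subsection{The facilitated exclusion process}

In the FEP, introduced in \cite{RPV}, a particle jumps at rate one to an empty neighbouring site when the site behind it is occupied. The system tends to freeze below density $\frac12$ and stays active above it. The dynamics can separate two adjacent empty sites but cannot create such a pair. Configurations without such a pair are called \emph{ergodic}.

On the torus, the hydrodynamic limit was obtained in \cite{BESS} for supercritical profiles. For general profiles it is the Stefan problem
\begin{equation}\label{eq:pde}
\partial_t\rho=\partial_u^2\act(\rho),\qquad \act(r):=\frac{2r-1}{r}\,\ind_{\{r>1/2\}},
\end{equation}
as shown in \cite{BES}; see also \cite{ESZ}. These limit theorems give no rate. The time needed to become ergodic or frozen is studied in \cite{AC,EM,BEKL}.

\subsection{Effect of boundary interactions}

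Da Cunha, Erignoux and Simon \cite{DES} placed the FEP between two reservoirs with parameters $\alpha,\beta\in(0,1)$ and speed $\kappa N^{-\theta}$. Their reservoirs are \emph{constrained}: they remove a particle only if it has an occupied neighbour, so that ergodic configurations stay ergodic. Starting from a specific Markov measure on ergodic configurations, fitting a continuous profile $\rho^\ini>\frac12$, they obtained \eqref{eq:pde} with Dirichlet ($\theta<1$), Robin ($\theta=1$) or Neumann ($\theta>1$) conditions. These are the same three regimes as for simple exclusion \cite{BMNS}. Da Cunha and Xu \cite{DX} treated closed boundaries, again from ergodic configurations.

Three questions are left open in \cite{DES}:
\begin{enumerate}
\item Is the limit a Stefan problem for an arbitrary initial profile?
\item Do unconstrained reservoirs produce the same boundary conditions?
\item Is the stationary density close to the stationary solution of the equation?
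\end{enumerate}
There are two obstacles. The reference measure of \cite{DES} does not charge non-ergodic configurations, and the usual mappings to simpler processes require a fixed number of particles.

\subsection{Active density and macroscopic limit}

We answer the first question positively, with no assumption on the initial law beyond its association with a profile (Corollary \ref{cor:hdl}). This follows from a non-asymptotic estimate of optimal order $N^{-1/2}$, uniform in the initial configuration and in all boundary parameters (Theorem \ref{thm:main}). Rates are known for various non-degenerate lattice systems, see for instance \cite{MM,FGW}. We know of no earlier rate for the FEP, even on the torus.

The answer to the second question depends on the rate at which a boundary particle jumps into the bulk. If this rate is one, the reservoirs act on the \emph{active density} $\act(\rho)$ exactly as in the constrained case, and Theorem \ref{thm:main} applies. If one keeps the rates $\alpha$ and $\beta$ used in \cite{DES}, the answer is negative (Proposition \ref{prop:counter}). Theorem \ref{thm:stat} answers the third question at the level of the empirical measure, for every $\theta$.

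\subsection{Strategy of the proof and outline}

We integrate the empirical measure twice in space to get a convex function $\Phi_t$. Its slopes label the particles, and the slopes of its Legendre transform $\Psi_t$ are their positions. Up to a martingale, $\Psi$ solves a \emph{linear} heat equation, except at gaps containing two adjacent empty sites. Such a gap has been present since time zero, so $\Psi$ has hardly moved there. Hence $\Psi$ approximately solves an obstacle problem on a moving interval. After subtracting a stochastic convolution, we compare any two such approximate solutions by the maximum principle.

Several ingredients come from earlier work. The gaps between particles form the exclusion process with traps of Erignoux and Massouli\'e \cite{EM}, which is related to \cite{Fun,AC}. The corresponding macroscopic change of variables is used in \cite{DX}. Turning a Stefan problem into an obstacle problem by integrating in time is due to Duvaut \cite{Duv}. The odometer of internal aggregation \cite{LP} is a discrete analogue, and \cite{GQ} links that model to the Stefan problem. Subtracting the stochastic convolution is a standard device for stochastic PDEs. What we add is a comparison lemma for the Legendre transform, which handles traps and reservoirs together and is linear in the size of the noise.

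Section \ref{sec:model} contains the results. Section \ref{sec:pot} defines approximate solutions and states the two key estimates. We deduce the hydrodynamic limit in Section \ref{sec:hdl} and the hydrostatic limit in Section \ref{sec:stat}. The key estimates are proved in Sections \ref{sec:comp} and \ref{sec:micro}.

\subsection{General notations}

We write $\llbracket a,b\rrbracket=[a,b]\cap\Z$, and $\langle\mu,G\rangle$ for the integral of $G$ against $\mu$. Densities are identified with measures. A subscript $t$ denotes time and primes denote derivatives in the other variable. For convex functions we use right derivatives, except at the right end of the domain. The horizon $T>0$ is fixed. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $T$.

\section{Model and main results}\label{sec:model}

\subsection{Definition of the model}

Let $N\ge6$, $\Lambda_N=\llbracket1,N-1\rrbracket$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. The parameters are
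\[
\alpha,\beta\in[0,1],\qquad\gamma_-\in[\alpha,1],\qquad\gamma_+\in[\beta,1],\qquad\lambda_N\in[0,\infty).
\]
With the convention $\eta_0=\gamma_-$ and $\eta_N=\gamma_+$, set
\begin{align*}
c_{x,x+1}&=\eta_{x-1}\eta_x(1-\eta_{x+1})+(1-\eta_x)\eta_{x+1}\eta_{x+2},\\
b_-&=\alpha(1-\eta_1)+(1-\alpha)\eta_1\eta_2+(\gamma_--\alpha)\eta_1(1-\eta_2),\\
b_+&=\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}\eta_{N-2}+(\gamma_+-\beta)\eta_{N-1}(1-\eta_{N-2}).
\end{align*}
Let $\eta^{x,x+1}$ and $\eta^x$ be obtained from $\eta$ by exchanging the sites $x,x+1$ and by flipping the site $x$, respectively. Define
\begin{align*}
\mathcal L_Nf(\eta)={}&\sum_{x=1}^{N-2}c_{x,x+1}(\eta)\big[f(\eta^{x,x+1})-f(\eta)\big]\\
&+\frac{\lambda_N}{N}\Big(b_-(\eta)\big[f(\eta^1)-f(\eta)\big]+b_+(\eta)\big[f(\eta^{N-1})-f(\eta)\big]\Big).
\end{align*}
For $\lambda_N=\kappa N^{1-\theta}$, the choice $(\gamma_-,\gamma_+)=(\alpha,\beta)$ is the model of \cite{DES}. The choice $\gamma_\pm=1$ gives unconstrained reservoirs, which remove particles at rates proportional to $1-\alpha$ and $1-\beta$ regardless of their neighbours.

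Let $h_x=\eta_x(\eta_{x-1}+\eta_{x+1}-\eta_{x-1}\eta_{x+1})\in[0,1]$ for $x\in\Lambda_N$. A direct computation gives the gradient identities
\begin{equation}\label{eq:grad}
\begin{gathered}
c_{x,x+1}(\eta_x-\eta_{x+1})=h_x-h_{x+1},\\
b_-(1-2\eta_1)=\alpha-h_1,\qquad b_+(1-2\eta_{N-1})=\beta-h_{N-1}.
\end{gathered}
\end{equation}
We denote by $\Prob_\eta$ the law of the process $\eta(t)$ with generator $N^2\mathcal L_N$ started from $\eta$. We write $h_x(t)=h_x(\eta(t))$ and
\[
m^N_t=\frac1N\sum_{x\in\Lambda_N}\eta_x(t)\,\delta_{x/N}.
\]

\subsection{Hydrodynamic equations}

For $\lambda\in[0,\infty]$ put $\sigma=\lambda/(1+\lambda)\in[0,1]$, and likewise $\sigma_N=\lambda_N/(1+\lambda_N)$. We complete \eqref{eq:pde} with the conditions
\begin{equation}\label{eq:bc}
\begin{aligned}
(1-\sigma)\,\partial_u\act(\rho)&=\sigma\,(\act(\rho)-\alpha)&&\text{at }u=0,\\
(1-\sigma)\,\partial_u\act(\rho)&=\sigma\,(\beta-\act(\rho))&&\text{at }u=1.
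\end{aligned}
\end{equation}
They are of Neumann type for $\sigma=0$, of Robin type for $0<\sigma<1$, and of Dirichlet type for $\sigma=1$. When $\alpha,\beta>0$, the Dirichlet conditions fix the boundary densities $\bar\rho(\alpha)$ and $\bar\rho(\beta)$, where $\bar\rho(a)=1/(2-a)$.

\begin{definition}[Weak solution]\label{def:weak}
Let $\rho^\ini:[0,1]\to[0,1]$ be measurable. A measurable $\rho:[0,T]\times[0,1]\to[0,1]$ is a weak solution of \eqref{eq:pde}, \eqref{eq:bc} started from $\rho^\ini$ if, for each $t$, the function $W_t=\int_0^t\act(\rho_s)\dd s$ belongs to $W^{2,\infty}(0,1)$ and satisfies $W_t''=\rho_t-\rho^\ini$ and
\[
(1-\sigma)W_t'(0)=\sigma(W_t(0)-\alpha t),\qquad(1-\sigma)W_t'(1)=\sigma(\beta t-W_t(1)).
\]
\end{definition}

Weak solutions are unique (Appendix \ref{app:uniq}). Taking time-independent test functions shows that the weak solutions of \cite{DES} are weak solutions in this sense.

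To measure errors, let $K(u,w)=u\wedge w-uw$. For a signed measure $\mu$ on $(0,1)$, set
\[
\|\mu\|_\sigma=\max\Big\{\sup_{w\in[0,1]}|\langle\mu,K(\cdot,w)\rangle|,\ (1-\sigma)|\langle\mu,u\rangle|,\ (1-\sigma)|\langle\mu,1-u\rangle|\Big\}.
\]
Equivalently, if $E''=\mu$ and $E(0)=E(1)=0$, then
\begin{equation}\label{eq:norm}
\|\mu\|_\sigma=\max\big\{\|E\|_\infty,\ (1-\sigma)|E'(0)|,\ (1-\sigma)|E'(1)|\big\}.
\end{equation}
For $G\in C^2([0,1])$, with the convention $\infty\cdot0=0$,
\begin{equation}\label{eq:dual}
|\langle\mu,G\rangle|\le\|\mu\|_\sigma\Big(\|G''\|_{L^1}+(1+\lambda)\big(|G(0)|+|G(1)|\big)\Big).
\end{equation}
So this norm controls all $C^2$ test functions in the Neumann and Robin cases, and those vanishing at the boundary in the Dirichlet case.

\subsection{Main results}

\begin{theorem}[Quantitative hydrodynamic limit]\label{thm:main}
For every $\sigma\in[0,1]$ and every measurable $\rho^\ini:[0,1]\to[0,1]$, the problem \eqref{eq:pde}, \eqref{eq:bc} has a unique weak solution $\rho$. Set
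\begin{gather*}
d_0=\|m^N_0-\rho^\ini\|_\sigma+|\sigma_N-\sigma|,\\
\mathcal D=\sup_{t\le T}\Big(\|m^N_t-\rho_t\|_\sigma+\max_{x\in\Lambda_N}\Big|\int_0^th_x(s)\dd s-W_t\big(\tfrac xN\big)\Big|\Big).
\end{gather*}
There are $C,c>0$, depending only on $T$, such that for all $N\ge6$, all values of the parameters, all $\eta\in\Omega_N$ and all $r>0$,
\[
\Prob_\eta\big(\mathcal D>Cd_0+r\big)\le Ce^{-cNr^2}.
\]
\end{theorem}

\begin{corollary}[Hydrodynamic limit]\label{cor:hdl}
Let $\lambda_N=\kappa N^{1-\theta}$ with $\kappa>0$ and $\theta\in\R$. Take any initial laws under which $m^N_0$ converges weakly, in probability, to a measurable profile $\rho^\ini:[0,1]\to[0,1]$. Then for every continuous $G$,
\[
\sup_{t\le T}\big|\langle m^N_t-\rho_t,G\rangle\big|\xrightarrow[N\to\infty]{}0\quad\text{in probability}.
\]
Here $\rho$ is the weak solution with $\lambda=\infty$ if $\theta<1$, $\lambda=\kappa$ if $\theta=1$, and $\lambda=0$ if $\theta>1$.
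\end{corollary}

This contains the main theorem of \cite{DES}. In this setting, $|\sigma_N-\sigma|$ vanishes for $\theta=1$ and is $O(N^{-|1-\theta|})$ otherwise. This term disappears if one compares with the solution for $\sigma=\sigma_N$.

\begin{theorem}[Hydrostatic limit]\label{thm:stat}
Assume $\alpha,\beta,\lambda_N>0$, and let
\[
\rho^{ss}(u)=\bar\rho\Big(\alpha+(\beta-\alpha)\frac{1+\lambda_Nu}{2+\lambda_N}\Big).
\]
Under any stationary law, $\E\|m_0^N-\rho^{ss}\|_{\sigma_N}^2\le C/N$, where $C$ depends only on $\alpha\wedge\beta$.
\end{theorem}

For $\lambda_N=\kappa N^{1-\theta}$, the profile $\rho^{ss}$ converges uniformly to the one predicted in \cite{DES}. The order $N^{-1/2}$ cannot be improved in either theorem (Remark \ref{rem:opt}).

Our last result shows that, for unconstrained reservoirs, the inward jump rates $\gamma_\pm$ matter.

\begin{proposition}\label{prop:counter}
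Let $\alpha=\beta=\gamma_\pm\in(0,1)$ and $\theta=0$. Replace $b_-$ and $b_+$ by the unconstrained rates $\alpha(1-\eta_x)+(1-\alpha)\eta_x$, for $x=1$ and $x=N-1$. Then there is no sequence of initial laws for which $m^N_t\to\bar\rho(\alpha)$ in probability for all $t\le T$. In particular, Corollary \ref{cor:hdl} fails for this dynamics when $\rho^\ini\equiv\bar\rho(\alpha)$.
\end{proposition}

\begin{remark}
The optimal order is obtained in the norm $\|\cdot\|_\sigma$. For the mass of an interval, approximating its indicator by trapezoids gives only $N^{-1/4}$, which we do not expect to be sharp. We do not identify the boundary values for the dynamics of Proposition \ref{prop:counter}. Theorem \ref{thm:stat} does not give the stationary density at a single site.
\end{remark}

\section{Potentials and approximate solutions}\label{sec:pot}

\subsection{The microscopic potential}

For $1\le x\le N-2$, let $J^x_t$ be the net number of jumps from $x$ to $x+1$ up to time $t$. Let $J^0_t$ be the net number of particles that entered on the left, and $J^{N-1}_t$ the net number that left on the right. Denote by $\M^x$ the martingale part of $J^x$.

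Define $\Phi^N_0$ by $(\Phi^N_0)''=m^N_0$ and $\Phi^N_0(0)=\Phi^N_0(1)=0$. Define the continuous function $\Phi^N_t$ by
\begin{gather*}
(\Phi^N_t)'=(\Phi^N_0)'-\frac{J^x_t}N\quad\text{on }\big(\tfrac xN,\tfrac{x+1}N\big),\quad 0\le x\le N-1,\\
\Phi^N_t\big(\tfrac1N\big)=\Phi^N_0\big(\tfrac1N\big)+\int_0^th_1(s)\dd s.
\end{gather*}
Conservation of particles gives $(\Phi^N_t)''=m^N_t$. By \eqref{eq:grad}, for $x\in\Lambda_N$,
\begin{equation}\label{eq:phi}
\Phi^N_t\big(\tfrac xN\big)=\Phi^N_0\big(\tfrac xN\big)+\int_0^th_x(s)\dd s+M_t\big(\tfrac xN\big),
\end{equation}
where
\[
M_t(u)=-\frac1N\sum_{y=1}^{N-2}\big|[\tfrac yN,\tfrac{y+1}N]\cap[0,u]\big|\,\M^y_t.
\]
The extreme slopes $p_-(t)=(\Phi_t^N)'(0)$ and $p_+(t)=(\Phi_t^N)'(1)$ satisfy
\begin{equation}\label{eq:slopes}
\begin{aligned}
p_-(t)-p_-(0)&=\lambda_N\int_0^t(h_1(s)-\alpha)\dd s-\M^0_t/N,\\
p_+(t)-p_+(0)&=\lambda_N\int_0^t(\beta-h_{N-1}(s))\dd s-\M^{N-1}_t/N.
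\end{aligned}
\end{equation}

\subsection{Approximate solutions}

Let $R=2T+6$. Consider a family $(\Phi_t)_{t\le T}$ of convex Lipschitz functions on $[0,1]$ with $\Phi_0(0)=\Phi_0(1)=0$. Write
\[
p_-(t)=\Phi_t'(0),\qquad p_+(t)=\Phi_t'(1),\qquad\Psi_t(p)=\max_{u\in[0,1]}\big(pu-\Phi_t(u)\big),\quad p\in\R.
\]
Then $0\le\Psi'_t\le1$. Moreover $\Psi_t(p)=-\Phi_t(0)$ for $p\le p_-(t)$, and $\Psi_t(p)=p-\Phi_t(1)$ for $p\ge p_+(t)$. Given $\ep\in(0,1]$, call a point $(t,p)$
\begin{itemize}
\item \emph{inner} if $t>0$ and $p_-(t)+\ep\le p\le p_+(t)-\ep$;
\item \emph{melted} if $\Psi_t(p)<\Psi_0(p)-\ep$.
\end{itemize}

\begin{definition}\label{def:eps}
We say that $\Phi$ is an \emph{$\ep$-solution} with parameter $\sigma$ if conditions (A1)--(A4) and (B) below hold for some Lipschitz function $v$ on $[0,T]\times[-R,R]$. We require that $v'$ and $v''$ be continuous, and that $v$ have a left time derivative $\partial_tv$ at every $t>0$.
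\begin{itemize}
\item[(A1)] $|p_\pm(t)|\le R-2$. For $u\le u'$ and $s\le t$,
\[
\Phi_t'(u')-\Phi_t'(u)\le u'-u+\ep,\qquad-\ep\le\Phi_t-\Phi_s\le t-s+\ep.
\]
\item[(A2)] $|v_t-\Psi_t|\le\ep$ and $\Psi_t'(p-\ep)-\ep\le v_t'(p)\le\Psi_t'(p+\ep)+\ep$.
\item[(A3)] $\partial_tv\le v''-2+\ep$ at inner points, and $\partial_tv\ge v''-2-\ep$ at inner melted points.
\item[(A4)] If all points of $\{t\}\times[p,p']$ are melted, then $\Psi'_t(p')-\Psi'_t(p)\le2(p'-p)+\ep$.
\item[(B)] For all $t$,
\begin{align*}
\big|(1-\sigma)(p_-(t)-p_-(0))-\sigma(\Phi_t(0)-\alpha t)\big|&\le\ep,\\
\big|(1-\sigma)(p_+(t)-p_+(0))-\sigma(\beta t-\Phi_t(1))\big|&\le\ep.
\end{align*}
\end{itemize}
\end{definition}

These conditions become weaker as $\ep$ increases. The two key estimates are the following.

\begin{lemma}[Comparison]\label{lem:comp}
Let $\Phi^1,\Phi^2$ be $\ep$-solutions with the same $\sigma,\alpha,\beta$, and assume $\|(\Phi^1_0-\Phi^2_0)''\|_\sigma\le\ep$. Then for all $t\le T$,
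\[
\|\Phi^1_t-\Phi^2_t\|_\infty+(1-\sigma)|p^1_\pm(t)-p^2_\pm(t)|\le C\ep.
\]
\end{lemma}

\begin{proposition}\label{prop:micro}
There is a random variable $\Xi\ge\sup_{t\le T}\|M_t\|_\infty$ such that
\begin{equation}\label{eq:tail}
\Prob_\eta(\Xi>r)\le Ce^{-cNr^2},\qquad0<r\le1,
\end{equation}
and such that $\Phi^N$ is an $\ep$-solution with parameter $\sigma$ whenever
\[
C\big(N^{-1/2}+\Xi+|\sigma_N-\sigma|\big)\le\ep\le1.
\]
If \textup{(B)} is omitted, the same holds for arbitrary rates $b_\pm:\Omega_N\to[0,1]$.
\end{proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:hdl}

\subsection{Limits of approximate solutions}

\begin{lemma}\label{lem:limit}
Let $\Phi^n$ satisfy \textup{(A1)--(A4)} with $\ep_n\to0$. Along a subsequence, $\Phi^n$ and $(\Phi^n)'$ converge uniformly on $[0,T]\times[0,1]$ to $\Phi$ and $\Phi'$. For any such limit, $\rho_t:=\Phi_t''$ takes values in $[0,1]$, and $\Phi_t=\Phi_0+\int_0^t\act(\rho_s)\dd s$.
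\end{lemma}

\begin{proof}
By (A1) and the Arzel\`a--Ascoli argument, a subsequence converges uniformly, and the limit satisfies $0\le\partial_t\Phi\le1$ and $0\le\Phi''\le1$. The bound on the increments of $(\Phi^n)'$ in (A1) then shows that the slopes converge uniformly and that $\Phi'$ is continuous. Also $\Psi^n$ and $v^n$ converge uniformly to the Legendre transform $\Psi$ of $\Phi$. Consider the open sets
\[
U=\{0<t<T,\ p_-(t)<p<p_+(t)\},\qquad V=\{0<t<T,\ \Psi_t(p)<\Psi_0(p)\}.
\]
Passing to the limit in (A3) gives, in the sense of distributions,
\begin{equation}\label{eq:obst}
\partial_t\Psi\le\Psi''-2\ \text{ in }U,\qquad\partial_t\Psi=\Psi''-2\ \text{ in }U\cap V.
\end{equation}
By (A4), $\Psi_t'$ is locally $2$-Lipschitz on each time slice of $V$.

Almost every $(t_0,u_0)\in(0,T)\times(0,1)$ is a Lebesgue point of $(\partial_t\Phi,\rho)$ with respect to parabolic cylinders. Fix one, with Lebesgue value $(a,r)$. It suffices to show that $a=\act(r)$. Let $p_0=\Phi'_{t_0}(u_0)$. As $\tau\to0$,
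\begin{equation}\label{eq:blow}
\tau^{-2}\big[\Phi_{t_0+\tau^2s}(u_0+\tau y)-\Phi_{t_0}(u_0)-\tau p_0y\big]\longrightarrow as+\tfrac r2y^2
\end{equation}
locally uniformly in $(s,y)$. Indeed, the left side is $1$-Lipschitz in $s$, convex in $y$ and bounded by $|s|+y^2/2$. Its derivatives $\partial_s$ and $\partial_y^2$ converge to $a$ and $r$ in $L^1_{\rm loc}$. These facts give compactness and determine the limit.

If $r>0$, then $\Phi'_{t_0}$ is not constant on either side of $u_0$, so $(t_0,p_0)\in U$. Taking Legendre transforms in \eqref{eq:blow} gives, locally uniformly,
\begin{equation}\label{eq:blow2}
\tau^{-2}\big[\Psi_{t_0+\tau^2s}(p_0+\tau q)-\Psi_{t_0}(p_0)-\tau u_0q\big]\longrightarrow-as+\frac{q^2}{2r}.
\end{equation}
The relations \eqref{eq:obst} are preserved by this rescaling. Hence $a\ge2-1/r$ whenever $r>0$.

Suppose first that $\Phi_{t_0}(u_0)=\Phi_0(u_0)$. Then $t\mapsto\Phi_t(u_0)$ is constant on $[0,t_0]$, so $a=0$. It follows that $r\le\frac12$, and $a=\act(r)$.

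Otherwise $\Phi_{t_0}(u_0)>\Phi_0(u_0)$, and
\[
\Psi_{t_0}(p_0)=p_0u_0-\Phi_{t_0}(u_0)<p_0u_0-\Phi_0(u_0)\le\Psi_0(p_0).
\]
Thus $(t_0,p_0)\in V$. For $u$ near $u_0$ we have $u=\Psi'_{t_0}(\Phi'_{t_0}(u))$, and hence $|u-u_0|\le2|\Phi'_{t_0}(u)-p_0|$. By \eqref{eq:blow}, $r\ge\frac12$. The equality in \eqref{eq:obst} and \eqref{eq:blow2} now give $a=2-1/r=\act(r)$.
\end{proof}

\subsection{Existence and error estimate}

Fix $\rho^\ini$ and $\sigma$. For each $n$, consider the system of size $n$ with the same $\alpha,\beta,\gamma_\pm$ and with $\sigma_n\to\sigma$. Start it from the configuration
\[
\eta_x=\Big\lfloor n\int_0^{x/n}\rho^\ini\Big\rfloor-\Big\lfloor n\int_0^{(x-1)/n}\rho^\ini\Big\rfloor,
\]
whose empirical measure converges to $\rho^\ini$ in $\|\cdot\|_\sigma$. By Proposition \ref{prop:micro}, we can choose one trajectory for each large $n$ whose potential $\tilde\Phi^n$ is an $\ep_n$-solution, with $\ep_n\to0$.

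Let $\Phi$ be a subsequential limit given by Lemma \ref{lem:limit}. Condition (B) passes to the limit. Hence $\rho=\Phi''$ is a weak solution, with $W_t=\Phi_t-\Phi_0$. Uniqueness is proved in Appendix \ref{app:uniq}.

Now consider the system of the theorem. Let $\ep=C_0(N^{-1/2}+\Xi+d_0)$ with $C_0=C_0(T)$ large, and suppose $\ep\le1$. Then $\Phi^N$ and $\tilde\Phi^n$ satisfy the assumptions of Lemma \ref{lem:comp} for all large $n$. Letting $n\to\infty$, we find that $E_t=\Phi^N_t-\Phi_t$ satisfies
\[
\|E_t\|_\infty+(1-\sigma)\big(|E_t'(0)|+|E_t'(1)|\big)\le C\ep.
\]
Subtract from $E_t$ the affine function with the same boundary values. Then \eqref{eq:norm} gives $\|m^N_t-\rho_t\|_\sigma\le C\ep$. The second term of $\mathcal D$ is at most $C\ep$ by \eqref{eq:phi}.

Since $\mathcal D\le1+T$ always, the bound
\[
\mathcal D\le C\big(N^{-1/2}+\Xi+d_0\big)
\]
also holds when $\ep>1$. The theorem follows from \eqref{eq:tail}, after adjusting the constants. \qed

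\begin{proof}[Proof of Corollary \ref{cor:hdl}]
The test functions defining $\|\cdot\|_\sigma$ form a compact subset of $C([0,1])$, so $d_0\to0$ in probability. Conditioning on $\eta(0)$, Theorem \ref{thm:main} and \eqref{eq:dual} give the claim for $G\in C_c^2((0,1))$. Since there is at most one particle per site, the claim extends to continuous $G$ by approximation.
\end{proof}

\subsection{Unconstrained reservoirs with slowed inward jumps}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Suppose that such initial laws exist, and realize all the processes on one probability space. Along a subsequence, almost surely, $\Xi\to0$ and $m^N_t\to\bar\rho(\alpha)$ for all rational $t\le T$. By Proposition \ref{prop:micro} and Lemma \ref{lem:limit}, every limit point of $\Phi^N$ satisfies $\Phi_T-\Phi_0=\alpha T$. Write $\overline f=T^{-1}\E\int_0^Tf(\eta(s))\dd s$. Then \eqref{eq:phi} gives $\overline{h_1}\to\alpha$ along this subsequence.

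By Dynkin's formula, $|\overline{\mathcal L_Nf}|\le2\|f\|_\infty/(TN^2)$. For $f=\sum_x(1-\frac xN)\eta_x$, the first identity in \eqref{eq:grad} gives $\mathcal L_Nf=\kappa(\alpha-\eta_1)+O(1/N)$. Hence $\overline{\eta_1}\to\alpha$.

Let $\ind_w$ be the indicator that $\eta$ begins with the word $w$. Since $h_1=\eta_1-(1-\alpha)\ind_{10}$, we get $\overline{\ind_{10}}\to0$. For a constant $C'$ depending only on $\kappa$,
\[
\mathcal L_N\ind_{10}\ge\ind_{110}+\ind_{011}-C'\ind_{10},\qquad\mathcal L_N\ind_{011}\ge\kappa(1-\alpha)\ind_{111}-C'\ind_{011}.
\]
So the averages of $\ind_{110}$, $\ind_{011}$ and $\ind_{111}$ also tend to $0$. But $\eta_1=\ind_{10}+\ind_{110}+\ind_{111}$, which contradicts $\overline{\eta_1}\to\alpha>0$.
\end{proof}

\section{Stationary states: Proof of Theorem \ref{thm:stat}}\label{sec:stat}

Write $\lambda=\lambda_N$, $\sigma=\sigma_N$, $a_*=\alpha\wedge\beta$ and $\ell=N^{-1/2}$. Take $T=1+128/a_*^2$, so that constants depend only on $a_*$. Start the process from a stationary law. Let $\rho$ be the weak solution started from the random profile $\sum_x\eta_x(0)\ind_{[x/N,(x+1)/N)}$. This profile has the same mass as $m_0^N$, and $d_0\le1/N$. Theorem \ref{thm:main} gives $\E\mathcal D^2\le C\ell^2$. Put
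\[
S^2=\E\|m^N_0-\rho^{ss}\|_\sigma^2,\qquad\mu_t=\rho_t-\rho^{ss},\qquad X_t=\langle\mu_t,1\rangle.
\]
By stationarity,
\begin{equation}\label{eq:S}
\tfrac12S^2-\E\mathcal D^2\le\E\|\mu_t\|^2_\sigma\le2S^2+2\E\mathcal D^2,\qquad t\le T.
\end{equation}

\subsection{Relaxation of the equation}

The Green function of $-\partial_u^2$ with the conditions $E'(0)=\lambda E(0)$ and $E'(1)=-\lambda E(1)$ is
\[
K_\lambda(u,w)=K(u,w)+\frac{(1-2u)(1-2w)}{2(2+\lambda)}+\frac1{2\lambda}.
\]
Let $E_t(u)=-\langle\mu_t,K_\lambda(u,\cdot)\rangle$ and $\mathcal E_t=-\langle\mu_t,E_t\rangle$. We have $E_t-E_0=W_t-t\,\act(\rho^{ss})$, because both sides have the same second derivative and satisfy these boundary conditions. Since $\act(\rho^{ss})\ge a_*$,
\[
(\act(r)-\act(\rho^{ss}))(r-\rho^{ss})\ge a_*(r-\rho^{ss})^2\qquad\text{for all }r\in[0,1].
\]
Lemma \ref{lem:energy} therefore gives $\dot{\mathcal E}_t\le-2a_*\|\mu_t\|_{L^2}^2$. Multiplying by $(t\wedge1)^2$ and integrating,
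\begin{equation}\label{eq:diss}
2a_*\int_0^T(t\wedge1)^2\|\mu_t\|^2_{L^2}\dd t\le\int_0^12t\,(\mathcal E_t-\mathcal E_T)\dd t.
\end{equation}
The formula for $K_\lambda$ shows that
\[
0\le\mathcal E_t-\frac{X_t^2}{2\lambda}\le2\|\mu_t\|_\sigma\|\mu_t\|_{L^2}.
\]
Also $|X_t|\le2(1+\lambda)\|\mu_t\|_\sigma$. For $\lambda\ge1$ this gives $X_t^2/(2\lambda)\le2\|\mu_t\|_\sigma\|\mu_t\|_{L^2}$. In all cases,
\[
\mathcal E_t-\mathcal E_T\le4\|\mu_t\|_\sigma\|\mu_t\|_{L^2}+\ind_{\{\lambda<1\}}\frac{X_t^2-X_T^2}{2\lambda}.
\]
Insert this in \eqref{eq:diss}. By Young's inequality and $\|\mu_t\|_\sigma\le\|\mu_t\|_{L^2}$,
\begin{equation}\label{eq:relax}
a_*\int_1^T\|\mu_t\|_\sigma^2\dd t\le\frac{16}{a_*}\int_0^1\|\mu_t\|_\sigma^2\dd t+\ind_{\{\lambda<1\}}\int_0^1t\,\frac{X_t^2-X_T^2}{\lambda}\dd t.
\end{equation}

\subsection{The total mass}

Suppose $\lambda<1$, and let $X^N_t=\langle m^N_t-\rho^{ss},1\rangle$. By \eqref{eq:slopes} and Definition \ref{def:weak},
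\[
X^N_t=X_t+\lambda\zeta_t+\frac{\M^0_t-\M^{N-1}_t}N,\qquad\zeta_t=W_t(0)+W_t(1)-\int_0^t(h_1+h_{N-1})(s)\dd s.
\]
Here $|\zeta_t|\le2\mathcal D+C/N$. The martingale term has variance at most $2\lambda T/N$. It is orthogonal to $X_t$, which is a function of $\eta(0)$. Moreover $\E X_t^2\le C(S+\ell)^2$ by \eqref{eq:S}. Hence
\[
\big|\E(X_t^N)^2-\E X_t^2\big|\le C\lambda\ell(S+\ell).
\]
As $\E(X^N_t)^2$ does not depend on $t$, we obtain $\E[X_t^2-X_T^2]\le C\lambda\ell(S+\ell)$.

Now take expectations in \eqref{eq:relax}, for any $\lambda>0$. By \eqref{eq:S} and the choice of $T$,
\begin{equation}\label{eq:final}
S^2\le5\,\E\mathcal D^2+\ind_{\{\lambda<1\}}\,C\ell(S+\ell).
\end{equation}
Thus $S\le C\ell$. \qed

\begin{remark}[Optimality]\label{rem:opt}
Take $\alpha=\beta=\gamma_\pm\in(0,1)$ and $\lambda_N\ge1$. By \cite[Section 3]{DES}, the stationary law is that of the stationary Markov chain $(\eta_x)$ in which $0$ is always followed by $1$, and $1$ is followed by $1$ with probability $\alpha$. Its covariances are $\bar\rho(\alpha)(1-\bar\rho(\alpha))(\alpha-1)^{|x-y|}$, and their sum over $y\in\Z$ is positive. So $\langle m^N_0,K(\cdot,\frac12)\rangle$ has variance of order $1/N$, and $S^2\ge c/N$. By \eqref{eq:final}, also $\E\mathcal D^2\ge c/N$, although $d_0\le1/N$.
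\end{remark}

\section{Comparison of approximate solutions: Proof of Lemma \ref{lem:comp}}\label{sec:comp}

By (B), the bound on the slopes follows from the bound on $\Phi^1-\Phi^2$. By (A1), the latter is trivial if $\ep>1/200$. So assume $\delta:=200\ep\le1$. By symmetry and Legendre duality, it suffices to show that $\Psi^1-\Psi^2\le C\ep$ on $[0,T]\times[-R,R]$. On this rectangle, consider
\[
F(t,p)=v^1_t(p)-(1+\delta)v^2_t(p)+\frac\delta2p-3\delta t.
\]
The dilation by $1+\delta$ will keep the maximum away from the reservoirs of the second system. By (A1) and (A2), $|F-(\Psi^1-\Psi^2)|\le C\ep$. It is therefore enough to prove that, at a maximum point $(t,p)$ of $F$,
\begin{equation}\label{eq:goal}
\Psi^1_t(p)-\Psi^2_t(p)\le23\ep.
\end{equation}
This holds if $t=0$, since $\|\Psi^1_0-\Psi^2_0\|_\infty\le\|\Phi^1_0-\Phi^2_0\|_\infty\le\ep$. Assume $t>0$.

\smallskip
\emph{Step 1: slopes at the maximum.} By (A1) and (A2), $|(v_t^i)'(-R)|\le\ep$ and $|(v_t^i)'(R)-1|\le\ep$. So $F'>0$ at $-R$ and $F'<0$ at $R$. Hence $|p|<R$, and at $(t,p)$ we have $F'=0$, $F''\le0$ and $\partial_tF\ge0$. Since $-\ep\le(v^1)'\le1+\ep$,
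\[
(v^2_t)'(p)=\frac{(v^1_t)'(p)+\delta/2}{1+\delta}\in[49\ep,1-49\ep].
\]
By (A2),
\begin{equation}\label{eq:away}
(\Psi^2_t)'(p+\ep)\ge48\ep,\qquad(\Psi^2_t)'(p-\ep)\le1-48\ep.
\end{equation}

\emph{Step 2: the frozen case.} Suppose that some $(t,p')$ with $|p'-p|\le20\ep$ is not melted for $\Phi^2$. Since $\Psi^2_t-\Psi^2_0$ is $1$-Lipschitz, $\Psi^2_t(p)\ge\Psi^2_0(p)-21\ep$. By (A1), $\Psi^1_t(p)\le\Psi^1_0(p)+\ep\le\Psi^2_0(p)+2\ep$. This gives \eqref{eq:goal}.

\smallskip
\emph{Step 3: the melted case.} Otherwise, (A4) and \eqref{eq:away} give $(\Psi^2_t)'(p-20\ep)\ge5\ep$ and $(\Psi^2_t)'(p+20\ep)\le1-5\ep$. Therefore
\begin{equation}\label{eq:inner2}
p^2_-(t)+20\ep\le p\le p^2_+(t)-20\ep,
\end{equation}
and $(t,p)$ is inner and melted for $\Phi^2$. If it were also inner for $\Phi^1$, then (A3) would give
\[
0\le\partial_tF-F''\le-2+\ep+(1+\delta)(2+\ep)-3\delta<0,
\]
which is absurd. So $p<p^1_-(t)+\ep$ or $p>p^1_+(t)-\ep$.

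\smallskip
\emph{Step 4: the reservoirs.} Let $E=\Phi^2-\Phi^1$, and suppose $p<p^1_-(t)+\ep$. By \eqref{eq:inner2}, $E_t'(0)\le-19\ep$. Subtract the two conditions (B) at $u=0$, and use $(1-\sigma)|E_0'(0)|\le\ep$. This yields
\[
\sigma E_t(0)\le(1-\sigma)E'_t(0)+3\ep\le-19(1-\sigma)\ep+3\ep.
\]
If $\sigma\le\frac12$, the right side is negative, which forces $E_t(0)<0$. If $\sigma>\frac12$, we get $E_t(0)\le6\ep$. Since $\Psi^1_t(p)\le-\Phi^1_t(0)+\ep$ and $\Psi^2_t(p)\ge-\Phi^2_t(0)$, the left side of \eqref{eq:goal} is at most $7\ep$.

If $p>p^1_+(t)-\ep$, then $E_t'(1)\ge19\ep$, and (B) gives $E_t(1)\le6\ep$ in the same way. We conclude from $\Psi^1_t(p)\le p-\Phi^1_t(1)+\ep$ and $\Psi^2_t(p)\ge p-\Phi^2_t(1)$. \qed

\section{The FEP as an approximate solution: Proof of Proposition \ref{prop:micro}}\label{sec:micro}

In this section $\Phi=\Phi^N$ and $\ell=N^{-1/2}$.

\subsection{Labelled particles}

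All slopes of $\Phi_t$ belong to $\mathbb L=p_-(0)+N^{-1}\Z$. Label each particle by the slope of $\Phi_t$ immediately to its right. A particle keeps its label while it is in the system, and the labels in use are the $q\in\mathbb L$ with $p_-(t)<q\le p_+(t)$. Let $Y^q_t$ be the site of particle $q$. Set $Y_t^q=1$ for $q\le p_-(t)$, and $Y^q_t=N-1$ for $q>p_+(t)$. With this convention, \emph{exchanges with the reservoirs change none of the $Y^q$}. Write
\[
Y^q_t=Y^q_0+N^2\int_0^td^q_s\dd s+\mathcal N^q_t,
\]
where $d^q$ is the rate of right jumps of particle $q$ minus its rate of left jumps. The martingales $\mathcal N^q$ have no common jumps, and $\dd\langle\mathcal N^q\rangle_t\le2N^2\dd t$. The total rate of bulk jumps is at most $N^3$.

Let $\hat\Psi_t(p)$ be the maximum of $pu-\Phi_t(u)$ over $u\in[\frac1N,1-\frac1N]$. Then $\hat\Psi_t'=Y^q_t/N$ on $I_q=(q-\frac1N,q)$. Hence
\[
\hat\Psi_t''=\frac1N\sum_qg_q(t)\,\delta_q,\qquad g_q=Y^{q+1/N}-Y^q.
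\]
For very negative $p$ the maximum is attained at $u=1/N$. Consequently
\begin{equation}\label{eq:hatpsi}
\hat\Psi_t(p)=\hat\Psi_0(p)+\int_0^tB_s(p)\dd s+\frac1N\sum_q\big|I_q\cap(-\infty,p]\big|\,\mathcal N^q_t,
\end{equation}
where $B_s$ is continuous, affine on each $I_q$, and given on $\mathbb L$ by $B(q)=-h_1+\sum_{q'\le q}d^{q'}$.

Let $p_-<q<p_+$, and put $x=Y^q\le N-2$. The sum above is the current through all edges to the left of $x$, plus the rate of the jump from $x$ to $x+1$. By \eqref{eq:grad} it equals $h_1-h_x+\eta_{x-1}(1-\eta_{x+1})$. Since $\eta_x=1$, this is $h_1-\eta_{x+1}$. Thus
\begin{equation}\label{eq:drift}
B(q)=-\ind_{\{g_q=1\}}=g_q-2-(g_q-2)^+,\qquad p_-<q<p_+.
\end{equation}

\subsection{Removing the noise}

Fix a smooth even probability density $\phi_1$ supported in $[-1,1]$, and let $\phi=\ell^{-1}\phi_1(\cdot/\ell)$. Let $P_t$ be the heat kernel of $\partial_p^2$ on $\R$. Define
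\begin{gather*}
\chi_q=\frac1N\,\phi*\big|I_q\cap(-\infty,\cdot\,]\big|,\qquad Z_t=\sum_q\int_0^tP_{t-s}*\chi_q\dd\mathcal N^q_s,\\
v_t=\phi*\hat\Psi_t-Z_t.
\end{gather*}
On each trajectory the sum is finite, and
\begin{equation}\label{eq:Z}
Z_t=\int_0^tZ''_s\dd s+\sum_q\chi_q\,\mathcal N^q_t.
\end{equation}
By \eqref{eq:hatpsi}, $v_t=v_0+\int_0^t(\phi*B_s-Z_s'')\dd s$. So $v$ has the regularity required in Definition \ref{def:eps}, and
\begin{equation}\label{eq:v}
\partial_tv_t-v_t''+2=\phi*B_{t-}-(\phi*\hat\Psi_{t-})''+2.
\end{equation}
Finally, set
\begin{equation}\label{eq:Xi}
\Xi=\sup_{t\le T}\Big(\|M_t\|_\infty+\sup_{|p|\le R}\big(|Z_t(p)|+|Z'_t(p)|\big)+\frac{1-\sigma_N}N\big(|\M^0_t|+|\M^{N-1}_t|\big)\Big).
\end{equation}
The bound \eqref{eq:tail} is proved in Appendix \ref{app:noise}.

\subsection{Traps}

Call $q$ a \emph{trap} at time $t$ if it is the slope of $\Phi_t$ on $(\frac xN,\frac{x+1}N)$ for some $x\in\llbracket2,N-3\rrbracket$ with $\eta_x(t)=\eta_{x+1}(t)=0$. A particle can leave the pair $\{x,x+1\}$ only if the other site of the pair is occupied. Hence both sites were empty throughout $[0,t]$. So $J^x$ and $h_x$ vanish on $[0,t]$, and $q$ is also the slope of $\Phi_0$ there. By \eqref{eq:phi},
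\begin{equation}\label{eq:trap}
\Psi_t(q)-\Psi_0(q)=\Phi_0\big(\tfrac xN\big)-\Phi_t\big(\tfrac xN\big)=-M_t\big(\tfrac xN\big)\ge-\Xi\qquad\text{for every trap }q.
\end{equation}
The mass of $\Psi_t''$ at $q$ is the length of the interval on which $\Phi_t$ has slope $q$. If $q$ is not a trap, this mass is at most $2/N$ for $p_-<q<p_+$, and at most $3/N$ for $q=p_\pm$.

\subsection{Verification of the conditions}

Assume $C(\ell+\Xi+|\sigma_N-\sigma|)\le\ep\le1$ with $C$ large. In particular $\Xi\le1$.

\smallskip
\emph{Condition \textup{(A1)}.} The slopes of $\Phi_0$ lie in $[-1,1]$. By \eqref{eq:phi}, the mean slope over $[\frac1N,1-\frac1N]$ changes by at most $2(T+1)$. Since $p_+-p_-\le1$, we get $|p_\pm|\le2T+4=R-2$. The bound on the increments of $\Phi_t'$ is the exclusion rule. The bounds on $\Phi_t-\Phi_s$ follow from \eqref{eq:phi} and $0\le h_x\le1$, with an extra error at most $2R/N$ on the two end intervals.

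\smallskip
\emph{Condition \textup{(A2)}.} On $[-R,R]$ we have $|\hat\Psi-\Psi|\le2R/N$. Everywhere, $|\hat\Psi'-\Psi'|\le1/N$. Moreover $|\phi*\hat\Psi-\hat\Psi|\le\ell$, and $(\phi*\hat\Psi)'(p)$ lies between $\hat\Psi'(p-\ell)$ and $\hat\Psi'(p+\ell)$. Together with \eqref{eq:Xi}, this gives (A2).

\smallskip
\emph{Condition \textup{(A3)}.} Let $(t,p)$ be inner. A single transition changes $p_\pm$ by at most $1/N$. So \eqref{eq:drift} holds at time $t-$ for all labels within $\ell+1/N$ of $p$. Since $|B|\le1$ there and $\|\phi'\|_\infty\le C\ell^{-2}$, Riemann sums have an error $O(1/(N\ell))=O(\ell)$:
\[
\phi*B(p)=\frac1N\sum_q\phi(p-q)B(q)+O(\ell),\qquad\frac1N\sum_q\phi(p-q)=1+O(\ell).
\]
Thus \eqref{eq:v} becomes
\[
\partial_tv_t(p)-v_t''(p)+2=-\frac1N\sum_q\phi(p-q)\big(g_q(t-)-2\big)^++O(\ell).
\]
This proves the first inequality. If the sum is not zero, there is a trap at time $t-$ within distance $\ell$ of $p$. A single transition changes $\Psi$ by at most $N^{-2}$, so \eqref{eq:trap} gives $\Psi_t(p)\ge\Psi_0(p)-\Xi-\ell-N^{-2}$. Then $(t,p)$ is not melted. This proves the second inequality.

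\smallskip
\emph{Condition \textup{(A4)}.} By \eqref{eq:trap}, a melted interval contains no trap. So $\Psi_t''$ gives it a mass at most $2(p'-p)+4/N$.

\smallskip
\emph{Condition \textup{(B)}.} By \eqref{eq:phi}, $\Phi_t(0)$ and $\Phi_t(1)$ differ from $\int_0^th_1$ and $\int_0^th_{N-1}$ by at most $\Xi+2R/N$. Multiplying \eqref{eq:slopes} by $1-\sigma_N$ gives (B) with parameter $\sigma_N$. All the quantities in (B) are bounded by $C$, so replacing $\sigma_N$ by $\sigma$ costs at most $C|\sigma_N-\sigma|$. This is the only step that uses the form of $b_\pm$. \qed

\appendix
\section{Technical results}

\subsection{Uniqueness of weak solutions}\label{app:uniq}

\begin{lemma}\label{lem:energy}
Let $E_t=E_0+\int_0^tf_s\dd s$ with $f$ bounded and measurable. Assume that, for all $t$, we have $|E''_t|\le1$ and
\[
(1-\sigma)E_t'(0)=\sigma E_t(0),\qquad(1-\sigma)E'_t(1)=-\sigma E_t(1).
\]
Then $\mathcal E_t=-\langle E_t'',E_t\rangle$ is Lipschitz in $t$, satisfies $\mathcal E_t\ge\|E_t'\|^2_{L^2}$, and $\dot{\mathcal E}_t=-2\langle E_t'',f_t\rangle$ for almost every $t$.
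\end{lemma}

\begin{proof}
The lower bound is an integration by parts. The operator $\partial_u^2$ is symmetric under these boundary conditions, so
\[
\mathcal E_t-\mathcal E_s=-\langle E_t''+E_s'',E_t-E_s\rangle.
\]
In $L^2$, the map $t\mapsto E_t$ is Lipschitz with derivative $f_t$ almost everywhere, and $t\mapsto E''_t$ is weakly continuous. The claim follows.
\end{proof}

Given two weak solutions $\rho,\tilde\rho$ with the same data, apply the lemma to $E=W-\tilde W$. Then $\mathcal E_0=0$ and
\[
\dot{\mathcal E}_t=-2\langle\rho_t-\tilde\rho_t,\act(\rho_t)-\act(\tilde\rho_t)\rangle\le0.
\]
Hence $E_t'=0$, and $\rho_t=\tilde\rho_t$ for all $t$.

\subsection{Martingale estimates}\label{app:noise}

We prove \eqref{eq:tail}. We use the Bernstein--Freedman inequality, see \cite[Lemma 2.1]{vdG}. If a martingale $X$ starts from $0$, has jumps bounded by $b$ and has predictable quadratic variation at most $V$, then
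\[
\Prob\big(\sup_t|X_t|\ge r\big)\le2\exp\Big(-\frac{r^2}{2(V+br)}\Big).
\]
Writing $\|\cdot\|_k$ for the $L^k(\Prob_\eta)$ norm, it follows that
\begin{equation}\label{eq:freed}
\big\|\sup_t|X_t|\big\|_k\le C\big(\sqrt{kV}+kb\big),\qquad k\ge2.
\end{equation}
It suffices to show that
\begin{equation}\label{eq:moment}
\|\Xi\|_k\le C\sqrt k\,\ell\qquad\text{for }32\le k\le N.
\end{equation}
Indeed, \eqref{eq:tail} then follows from Markov's inequality with $k=cNr^2$, and it is trivial when $cNr^2<32$.

\smallskip
\emph{Boundary terms.} The martingales $(1-\sigma_N)\M^0/N$ and $(1-\sigma_N)\M^{N-1}/N$ have $b\le1/N$ and $V\le(1-\sigma_N)^2\lambda_NT/N\le T/N$. So \eqref{eq:freed} gives the required bound for them.

\smallskip
\emph{Increments of $M$ and $Z'$.} Let $H$ be either the field $M$ on $[0,T]\times[0,1]$ or the field $Z'$ on $[0,T]\times[-R,R]$. Both vanish at $t=0$. We claim that
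\begin{equation}\label{eq:incr}
\|H(z)-H(z')\|_k\le C\big(\sqrt k\,\ell\,|z-z'|^{1/4}+k\ell^3\big).
\end{equation}
For $M$, the increment is the final value of a martingale with $b\le N^{-2}$ and $V\le C|z-z'|/N$.

For $Z'$, let $z=(t,p)$ and $z'=(t',p')$ with $t'\le t$, and set
\[
f_s=P_{t-s}(p-\cdot)-\ind_{\{s\le t'\}}P_{t'-s}(p'-\cdot).
\]
The increment is $\sum_q\int_0^t\langle f_s,\chi_q'\rangle\dd\mathcal N^q_s$, where $\langle f_s,\chi'_q\rangle=\frac1N\int_{I_q}\phi*f_s$. The jumps of this integral are at most $2\|\chi'_q\|_\infty\le C\ell^3$. By Cauchy--Schwarz and the usual $L^2$ estimate for increments of the heat kernel,
\[
V\le\frac2N\int_0^t\|f_s\|^2_{L^2}\dd s\le\frac CN\big(|t-t'|^{1/2}+|p-p'|\big).
\]
This proves \eqref{eq:incr}.

\smallskip
\emph{Chaining.} Choose $n$ with $N^4\le2^n<2N^4$, and divide the rectangle dyadically into $4^n$ cells. At level $j\le n$ there are at most $C4^j$ pairs of neighbouring grid points, at distance at most $C2^{-j}$. By \eqref{eq:incr}, the maximum of $|H|$ over the finest grid has $L^k$ norm at most
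\[
C\sum_{j=0}^n4^{j/k}\big(\sqrt k\,\ell\,2^{-j/4}+k\ell^3\big)\le C\sqrt k\,\ell+Ck\ell^3N^{1/4}\log N\le C\sqrt k\,\ell,
\]
where we used $32\le k\le N$.

It remains to control $H$ inside the cells. The bulk jumps occur among the points of a Poisson process $\Pi$ of rate $N^3$. The total variations of the $\mathcal N^q$ on $[0,T]$ therefore sum to at most $\Pi_T+TN^3$, and so do those of $\M^1,\dots,\M^{N-2}$. The first three derivatives of $\chi_q$ are bounded by $C$. So $H$ is Lipschitz in space, and in time between jumps, with constant $C(\Pi_T+N^3)$. Its jumps are at most $C\ell^3$.

Let $\Pi^*$ be the largest number of points of $\Pi$ in one of the $2^n$ time intervals. The oscillation of $H$ on every cell is at most
\[
C(\Pi_T+N^3)N^{-4}+C\ell^3\Pi^*.
\]
Since $\|\Pi_T\|_k\le C(N^3+k)$ and $\|\Pi^*\|_k\le Ck2^{n/k}$, this has $L^k$ norm at most $C\sqrt k\,\ell$. Hence $\|\sup|H|\|_k\le C\sqrt k\,\ell$.

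\smallskip
\emph{The field $Z$.} By \eqref{eq:Z},
\[
\langle Z_t,\phi_1\rangle=-\int_0^t\langle Z_s',\phi_1'\rangle\dd s+\sum_q\langle\chi_q,\phi_1\rangle\mathcal N^q_t.
\]
Since $0\le\chi_q\le N^{-2}$, the last term is a martingale with $b\le N^{-2}$ and $V\le T/N$. On $[-R,R]$ we also have $|Z_t-\langle Z_t,\phi_1\rangle|\le2R\sup|Z'|$. So \eqref{eq:freed} and the bound on $Z'$ give $\|\sup|Z|\|_k\le C\sqrt k\,\ell$. This completes the proof of \eqref{eq:moment}. \qed

\end{document}
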